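# Backward uniqueness with unbounded damping: countably many exceptions and the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $u''+\alpha Q^*Qu'+Pu=0$ with $Q\in\mathcal L(H_\gamma,Y)$. Kleinhenz and Wang state that backward uniqueness holds for $\gamma\le 1/4$. We show that the endpoint statement is false, and we find its sharp form. For $\alpha=1$, backward uniqueness holds if $\|Q\|_{H_{1/4}\to Y}\le\sqrt2$, the constant is optimal, and a Müntz condition characterises the admissible lower order terms. In the full range $\gamma\le1/2$, we prove backward uniqueness for all but countably many $\alpha$, with no smallness or geometric assumption. Every countable exceptional set occurs. We also sharpen the control theorem of Kleinhenz and Wang and improve their decay rate for $L^p$ damping.

## 1. Introduction

Let $H,Y$ be complex Hilbert spaces, with $H$ separable, and let $P\ge0$ be self-adjoint on $H$. Put
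$$A=P^{1/2},\qquad H_s=\operatorname{Dom}(1+P)^s,\qquad \|u\|_s=\|(1+P)^su\|,\qquad V=H_{1/2}.$$
Spaces of negative order are defined by duality. Let $Q\in\mathcal L(V,Y)$ and $D=Q^*Q\in\mathcal L(V,V^*)$. For $\alpha>0$ consider
$$u''+\alpha Du'+Pu=0.\tag{1}$$
Define $\mathcal A_\alpha(u,v)=(v,-Pu-\alpha Dv)$ on $\{(u,v)\in V\times V:Pu+\alpha Dv\in H\}$. By the Lax–Milgram theorem, $\mathcal A_\alpha-\frac12$ is m-dissipative on $V\times H$, so $\mathcal A_\alpha$ generates a strongly continuous semigroup.

*Backward uniqueness* means that every $e^{t\mathcal A_\alpha}$ is injective. Let
$$\mathcal E=\{\alpha>0:\text{ backward uniqueness fails for (1)}\}.$$
Operator inequalities are understood as inequalities of quadratic forms on $V$.

### Known results

Kleinhenz and Wang [KW1] proved backward uniqueness in the range $Q\in\mathcal L(H_\gamma,Y)$, $\gamma<1/4$. They used a resolvent criterion of Lasiecka, Renardy and Triggiani [LRT]. Theorem 1 of their later paper [KW] asserts the same for $\gamma=1/4$.

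For stronger damping, the results I know concern particular equations. Majda [M] and Renardy [R] studied boundary damping. For the damping $2/x$ on $(0,1)$, Castro and Cox [CC] showed that $1\in\mathcal E$. Freitas, Hefti and Siegl [FHS] showed that every positive integer belongs to $\mathcal E$ in that example.

**Theorem 1 of [KW] is false as stated.** Let $P=-\partial_x^2$ on $(0,1)$ with Dirichlet conditions, and let $Qu=(2/x)^{1/2}u$. Hardy's inequality gives $4/x^2\le16P$. Since the square root is operator monotone, $2/x\le4P^{1/2}$. Thus the Castro–Cox damping satisfies $Q\in\mathcal L(H_{1/4},L^2)$. Yet for $0\ne g\in C_c^\infty(0,1)$, the function
$$u(x,t)=x\,g(x+t)$$
solves $u_{tt}+\frac2xu_t-u_{xx}=0$ with Dirichlet conditions and vanishes for $t\ge1$.

The error is in [KW, §3.5]. For $\lambda=h^{-1}(\delta-i)$, the imaginary part of $h^2(P-i\lambda D-\lambda^2)$ is $\delta(2-hD)$, whereas the proof uses $2-h\delta D$. The stability results of [KW] do not depend on this step. To my knowledge, the best valid general range was therefore $\gamma<1/4$.

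### New results on backward uniqueness

The first theorem covers the full range $\gamma\le1/2$.

**Theorem 1.** For every $Q\in\mathcal L(H_{1/2},Y)$, the set $\mathcal E$ is at most countable. Conversely, every at most countable subset of $(0,\infty)$ equals $\mathcal E$ for some pair $(P,Q)$ in which $P$ has compact resolvent.

The exceptional values can be counted. For $r>0$ put
$$b_r(u,v)=r\langle u,v\rangle+r^{-1}\langle Au,Av\rangle.$$
Let $N(r,\alpha)\in\mathbb N_0\cup\{\infty\}$ be the supremum of the dimensions of subspaces of $V$ on which $b_r(u,u)-\alpha\|Qu\|^2$ is negative definite.

**Theorem 2.** For every $\alpha>0$,
$$\#\big(\mathcal E\cap(0,\alpha)\big)\le\liminf_{r\to\infty}N(r,\alpha).\tag{2}$$
In particular:

1. $\#\mathcal E\le\operatorname{rank}Q$.
2. If $\|Qu\|^2\le c\|u\|\|Au\|+C\|u\|^2$ on $V$, then $\mathcal E\subset[2/c,\infty)$.
3. If $Q:H_{1/4}\to Y$ is compact, then $\mathcal E=\emptyset$.

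The next theorem gives the exact threshold at $\gamma=1/4$.

**Theorem 3.** Let $\alpha=1$, and let $\sigma:[0,\infty)\to(0,\infty)$ be continuous and concave. Backward uniqueness holds for every pair $(P,Q)$ satisfying
$$Q^*Q\le2\big(P+\sigma(A)^2\big)^{1/2}\tag{3}$$
if and only if
$$\int_1^\infty\frac{dr}{r\,\sigma(r)}=\infty.\tag{4}$$
If (4) fails, there is a counterexample in which $P$ has compact resolvent.

Taking $\sigma=1$, and then $\sigma(r)=(\varepsilon r+\varepsilon^2/4)^{1/2}$, gives the following.

**Corollary.** Let $\alpha=1$. Backward uniqueness holds if $\|Q\|_{\mathcal L(H_{1/4},Y)}\le\sqrt2$. For each $\varepsilon>0$ it fails for some pair with $Q^*Q\le2P^{1/2}+\varepsilon$. In particular, $\sqrt2$ cannot be increased.

### A sharper control theorem

Here let $\alpha=1$ and let $P$ have compact resolvent. For $\lambda\ge1$ set
$$P_{\pm\lambda}=P\mp i\lambda D-\lambda^2,\qquad K(\lambda)=\lambda\|P_\lambda^{-1}\|_{\mathcal L(H)}\in(0,\infty].$$
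By [KW, §3.3], $1+K(\lambda)$ is comparable to $1+\|(\mathcal A_1\pm i\lambda)^{-1}\|$.

Theorem 2 of [KW] passes from resolvent bounds to control estimates and back, but the round trip turns $K$ into $C\lambda^{4\gamma}K^2$. Part (a) below turns $K$ into $6K$.

**Theorem 4.** (a) Suppose that
$$\|u\|\le a\|f\|+b(\|y\|+\|Qu\|)\quad\text{whenever}\quad(P-\lambda^2)u=\lambda(f+Q^*y),\tag{5}$$
where $u\in V$, $f\in H$, $y\in Y$. Then $K\le2a+4b^2$. Conversely, if $K<\infty$, then (5) holds with $a=K$ and $b=K^{1/2}$.

(b) Suppose that $M\ge1$ and
$$\|u\|\le M\lambda^{-1}\|(P-\lambda^2)u\|+m\|Qu\|,\qquad u\in H_1.\tag{6}$$
Put $G_\delta=\lambda\|Q(P-\lambda^2-i\lambda\delta)^{-1}Q^*\|$. Then, with an absolute constant $C$,
$$K\le C\inf_{\delta\ge1}\big(M+M^2\delta G_\delta+m^2(1+G_\delta)^2\big).$$

(c) Let $P=-\Delta$ on a closed manifold of dimension $d\ge2$. Let $Q=W^{1/2}$, where $0\le W\in L^p$ and $d<p<\infty$. Assume $W\ge\varepsilon>0$ on an open set satisfying the geometric control condition. Then, for data in $\operatorname{Dom}\mathcal A_1$,
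$$\|\nabla u(t)\|+\|u'(t)\|=O\big(t^{-(2p-d-1)/(d-1)}\big).$$

Section 7 shows that (a) implies [KW, Theorem 2(1)]. The transfer function bounds of [CPSST] and [PSV] correspond to fixing $\delta$ of order one in (b). The rate in (c) improves the rate $t^{-p/d}$ of [KW, §2.4] for every $p>d$.

## 2. The Laplace transform of a disappearing solution

As in [LRT], we use function theory in a half-plane. We will not need the resolvent to exist on any ray.

Call a measurable set $Z\subset[1,\infty)$ *thin* if $\int_Zdr/r<\infty$. We use the following form of the Ahlfors–Heins theorem [AH]. If $f\not\equiv0$ is bounded and holomorphic in $\operatorname{Re}z>0$, there is $h\in\mathbb R$ such that $|f(z)|\le\|f\|_\infty e^{h\operatorname{Re}z}$, and $r^{-1}\log|f(r)|\to h$ as $r\to\infty$ outside a thin set.

**Lemma 5.** Let $\alpha\in\mathcal E$. There are $T_\alpha>0$ and $w\in C^1([0,T_\alpha];V)\cap C^2([0,T_\alpha];H)$ such that
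$$w''-\alpha Dw'+Pw=0,\qquad w(0)=w'(0)=0,\tag{7}$$
and the following holds for every $T\in(0,T_\alpha]$. The function
$$F(z)=\int_0^Te^{-zt}w(t)\,dt$$
is entire, is bounded in $V$ on $\operatorname{Re}z\ge0$, and satisfies
$$\big|b_r(F(r),v)-\alpha\langle QF(r),Qv\rangle\big|\le Ce^{-rT}\|v\|_V\qquad(r\ge1,\ v\in V),\tag{8}$$
$$\|F(r)\|^2\ge e^{-rT/2}\qquad\text{for all }r\ge1\text{ outside a thin set}.\tag{9}$$

*Proof.* Take $U\ne0$ whose orbit reaches zero. Replacing $U$ by $(1-\mathcal A_\alpha)^{-1}U$, we may assume $U\in\operatorname{Dom}\mathcal A_\alpha$. Let $T_\alpha$ be the first zero of $e^{t\mathcal A_\alpha}U=(u(t),u'(t))$, and put $w(t)=u(T_\alpha-t)$. Then (7) holds, and $w$ does not vanish identically on any interval $[0,\varepsilon]$.

Integration by parts gives
$$(r^2-\alpha rD+P)F(r)=-e^{-rT}\big(rw(T)+w'(T)-\alpha Dw(T)\big).$$
Dividing by $r$ proves (8).

Choose a unit vector $e\in H$ such that $\langle w(t),e\rangle\not\equiv0$ on $[0,T/4]$. Apply the Ahlfors–Heins theorem to $f(z)=\langle F(z),e\rangle$. If $h\le-T/4$, the Paley–Wiener theorem would force $\langle w,e\rangle=0$ on $[0,T/4]$. Hence $h>-T/4$, which gives (9). ∎

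## 3. Proofs of Theorems 1 and 2

### Countability

For each $\alpha\in\mathcal E$ choose $w_\alpha$ and $T_\alpha$ as in Lemma 5. Define a continuous Hermitian form on $C([0,\tau];V)$ by
$$[v,w]_\tau=\int_0^\tau\langle Qv(t),Qw(\tau-t)\rangle\,dt.$$

**Step 1. If $\alpha\ne\beta$ and $\tau\le\min(T_\alpha,T_\beta)$, then $[w_\alpha,w_\beta]_\tau=0$.**

This is a version of the classical reciprocity identity of elastodynamics. Write $v=w_\alpha$, $w=w_\beta$ and $c(\tau)=[v,w]_\tau$. Since $v(0)=w(0)=0$, we have $c'(\tau)=[v',w]_\tau=[v,w']_\tau$. By (7),
$$\alpha c'(\tau)=\int_0^\tau\big(\langle v''(t),w(\tau-t)\rangle+\langle Av(t),Aw(\tau-t)\rangle\big)\,dt,$$
$$\beta c'(\tau)=\int_0^\tau\big(\langle v(t),w''(\tau-t)\rangle+\langle Av(t),Aw(\tau-t)\rangle\big)\,dt.$$
Two integrations by parts show that the right sides are equal, because the Cauchy data of $v$ and $w$ vanish. Thus $c'=0$. Since $c(0)=0$, we get $c=0$.

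**Step 2. The function $\tau\mapsto[w_\alpha,w_\alpha]_\tau$ is not identically zero on $[0,T_\alpha]$.**

Take $T=T_\alpha$. Write $\|QF(r)\|^2$ as a double integral over $[0,T]^2$ and split it along $s+t=T$. This gives
$$\|QF(r)\|^2=\int_0^Te^{-r\tau}[w_\alpha,w_\alpha]_\tau\,d\tau+O(e^{-rT}).$$
If the integrand vanished, (8) with $v=F(r)$ would give $\|F(r)\|^2=O(e^{-rT})$. This contradicts (9).

**Step 3.** By Step 2 and continuity in $\tau$, the set $\mathcal E$ is the union over rational $\tau>0$ of
$$\mathcal E_\tau=\{\alpha\in\mathcal E:T_\alpha\ge\tau,\ [w_\alpha,w_\alpha]_\tau\ne0\}.$$
For $\alpha\in\mathcal E_\tau$, the open set $\{v:[v,w_\alpha]_\tau\ne0\}$ contains $w_\alpha$. By Step 1, it contains no $w_\beta$ with $\beta\in\mathcal E_\tau\setminus\{\alpha\}$. Hence $\alpha\mapsto w_\alpha$ maps $\mathcal E_\tau$ bijectively onto a discrete subset of the separable metric space $C([0,\tau];V)$. So each $\mathcal E_\tau$ is at most countable, and so is $\mathcal E$. ∎

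### Proof of Theorem 2

Let $\alpha_1<\dots<\alpha_n$ belong to $\mathcal E\cap(0,\alpha)$, and fix $\beta\in(\alpha_n,\alpha)$. Apply Lemma 5 with a common $T$, and write $F_j=F_j(r)$. By (8),
$$b_r(F_j,F_k)=\alpha_j\langle QF_j,QF_k\rangle+O(e^{-rT}).$$
By Hermitian symmetry, the same holds with $\alpha_k$ in place of $\alpha_j$. For $j\ne k$, both $\langle QF_j,QF_k\rangle$ and $b_r(F_j,F_k)$ are therefore $O(e^{-rT})$. On the diagonal,
$$b_r(F_j,F_j)-\beta\|QF_j\|^2=-(\beta/\alpha_j-1)\,b_r(F_j,F_j)+O(e^{-rT}).$$
By (9), there is a thin set $Z$ outside which $b_r(F_j,F_j)\ge e^{-rT/2}$ for all $j$. For large $r\notin Z$, the matrix
$$\big(b_r(F_j,F_k)-\beta\langle QF_j,QF_k\rangle\big)_{j,k}$$
is thus negative definite, and $N(r,\beta)\ge n$.

For every large $s$, the interval $[s,s\alpha/\beta]$ contains some $r\notin Z$. For this $r$ we have $b_s\le(\alpha/\beta)b_r$, so $N(s,\alpha)\ge N(r,\beta)\ge n$. This proves (2).

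Assertion 1 follows because $Q$ is injective on any subspace where the form is negative definite. Under the hypothesis of assertion 2,
$$\|Qu\|^2\le(c/2+C/r)\,b_r(u,u),$$
so $N(r,\alpha)=0$ for $\alpha<2/c$ and large $r$. If $Q:H_{1/4}\to Y$ is compact, Ehrling's inequality gives $\|Qu\|^2\le\varepsilon\|u\|_{1/4}^2+C_\varepsilon\|u\|^2$ for every $\varepsilon>0$. Since $\|u\|_{1/4}^2\le\|u\|\|Au\|+\|u\|^2$, assertion 3 follows from assertion 2. ∎

### Every countable set occurs

Consider the string with
$$H=L^2(0,\ell),\qquad V=\{u\in H^1:u(\ell)=0\},\qquad \|Au\|=\|u_x\|,\qquad Qu=\beta^{-1/2}u(0).$$
For $g\in C_c^\infty(0,\ell)$, the function $g(x+t)$ solves (1) with $\alpha=\beta$ and vanishes for $t\ge\ell$. Since $Q$ has rank one, Theorem 2 gives $\mathcal E=\{\beta\}$.

Given a set $\{\beta_n\}$, take the direct sum of these systems with $\ell_n=\min(\beta_n,1/n)$. The inequality $|u(0)|^2\le\ell\|u_x\|^2$ shows that $Q\in\mathcal L(V,\ell^2)$. The bound $\ell_n\le1/n$ shows that $P$ has compact resolvent. A direct sum of operators is injective exactly when each summand is, so $\mathcal E=\{\beta_n\}$. For the empty set take $Q=0$. This completes the proof of Theorem 1. ∎

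## 4. Theorem 3: condition (4) is sufficient

Since $\sigma$ is positive and concave, it is nondecreasing and $\sigma(r)/r$ is nonincreasing. Condition (4) then forces $\sigma(r)/r\to0$.

Assume (3) and (4), and suppose that $1\in\mathcal E$. Let $F$ and the thin set $Z$ be as in Lemma 5.

**Step 1. The vector $F(r)$ is spectrally localised near $r$.**

By (3) and (8), $\langle\ell_r(A)F(r),F(r)\rangle\le Cre^{-rT}$, where
$$\ell_r(\rho)=r^2+\rho^2-2r\sqrt{\rho^2+\sigma(\rho)^2}=\Big(\sqrt{\rho^2+\sigma(\rho)^2}-r\Big)^2-\sigma(\rho)^2.$$
The square root differs from $\rho$ by at most $\sigma(\rho)$. Using $(x+y)^2\ge x^2/2-y^2$, we obtain
$$\ell_r(\rho)\ge\tfrac12(\rho-r)^2-2\sigma(\rho)^2.$$
Once $\sigma(r)\le r/4$, we have $\sigma(\rho)\le\sigma(r)+|\rho-r|/4$ for all $\rho\ge0$. Hence
$$\ell_r(\rho)\ge\tfrac14(\rho-r)^2-4\sigma(r)^2.$$
By (9) and $\sigma\ge\sigma(0)>0$, the error $Cre^{-rT}$ can be absorbed. Thus
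$$\|(A-r)F(r)\|\le5\sigma(r)\|F(r)\|\quad\text{and}\quad F(r)\ne0\tag{10}$$
for all large $r\notin Z$.

**Step 2. A bounded holomorphic function that changes sign often.**

Choose $a_0\ge1$ so large that, for $r\ge a_0$, we have $60\sigma(r)\le r$ and (10) holds off $Z$. Put
$$a_{k+1}=a_k+60\sigma(a_k),\qquad I_k=[a_k,a_{k+1}),$$
and let $I_k'$ be the middle third of $I_k$. Then $a_k\to\infty$, $a_{k+1}\le2a_k$, and $\sigma\le2\sigma(a_k)$ on $I_k$. Define
$$J=\sum_k(-1)^k\mathbf 1_{I_k}(A),\qquad f(z)=\langle JF(z),F(\bar z)\rangle.$$
The operator $J$ is a self-adjoint contraction. So $f$ is bounded and holomorphic in $\operatorname{Re}z>0$, and real on $(0,\infty)$.

Let $r\in I_k'\setminus Z$. Its distance from the complement of $I_k$ is at least $20\sigma(a_k)$. By (10),
$$\|(1-\mathbf 1_{I_k}(A))F(r)\|\le\tfrac12\|F(r)\|.$$
It follows that
$$(-1)^kf(r)\ge\big(\tfrac34-\tfrac14\big)\|F(r)\|^2>0.\tag{11}$$

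**Step 3. The function $f$ has too many zeros.**

Since $\int_{I_k}dr/(r\sigma(r))\le60/a_k$, condition (4) gives $\sum1/a_k=\infty$.

Call $k$ *bad* if $I_k'\subset Z$. Since $\int_{I_k'}dr/r\ge10\sigma(0)/a_k$, the sum of $1/a_k$ over bad $k$ is finite. Let $S$ be the set of $k$ for which neither $k$ nor $k+1$ is bad. Using $a_{k+1}\le2a_k$, we get $\sum_{k\in S}1/a_k=\infty$.

For each $k$ that is not bad, choose $r_k\in I_k'\setminus Z$. By (11), for each $k\in S$ the function $f$ has a zero $x_k\in(r_k,r_{k+1})$. These zeros are distinct and satisfy $1\le x_k\le4a_k$, so $\sum1/x_k=\infty$. The Blaschke condition forces $f\equiv0$, which contradicts (11). ∎

## 5. Theorem 3: condition (4) is necessary

Assume that the integral in (4) converges. We attach a chain of slightly overdamped oscillators to an undamped string. The chain will act as a perfectly absorbing boundary.

**Step 1. An operator monotone bound.**

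We use Löwner's theorem in the following form [SSV, Chapters 6 and 12]. Let $\varphi\ge0$ be continuous on $[0,\infty)$. Suppose it extends holomorphically to $\mathbb C\setminus(-\infty,0]$ and preserves the upper half-plane. Then
$$\varphi(s)=a+bs+\int\frac{s}{s+t}\,d\mu(t)$$
with $a,b\ge0$ and $\mu\ge0$. Consequently, the form inequality $0\le P_0\le P$ implies $\varphi(P_0)\le\varphi(P)$ on the form domain of $P$.

By concavity,
$$\sigma(r)=\sigma(0)+b_0r+\int_{(0,\infty)}\min(r,t)\,d\nu(t),$$
where $b_0\ge0$ and $\nu=-\sigma''\ge0$. Put
$$\psi(r)=\sigma(0)+b_0r+\int\frac{rt}{r+t}\,d\nu(t),\qquad \varphi(s)=2\big(s+\psi(\sqrt s)^2\big)^{1/2}.$$
Then $\sigma/2\le\psi\le\sigma$. The function $\psi$ is holomorphic in the right half-plane and maps the first quadrant into its closure. Hence Löwner's theorem applies to $\varphi$. It suffices to construct a counterexample with $D\le\varphi(P)$.

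**Step 2. The frequencies and the incoming wave.**

Define
$$a_0=0,\quad a_{j+1}=a_j+\sigma(a_j),\quad c_j=\sigma(a_j)^{1/2},\quad \rho_j=(a_ja_{j+1})^{1/2},\quad d_j=a_j+a_{j+1}.$$
Then $a_j\to\infty$. We have $d_j^2=4\rho_j^2+\sigma(a_j)^2$ and $\sigma(a_j)\le\sigma(\rho_j)\le2\psi(\rho_j)$. Therefore
$$d_j\le\varphi(\rho_j^2),\qquad \sum_{j\ge1}\frac{c_j^2}{\rho_j^2}=\sum_{j\ge1}\Big(\frac1{a_j}-\frac1{a_{j+1}}\Big)<\infty.\tag{12}$$
For $j\ge1$, the ratio $a_{j+1}/a_j$ is at most $1+\sigma(a_1)/a_1$, and
$$\int_{a_j}^{a_{j+1}}\frac{dr}{r\sigma(r)}\ge\frac{\sigma(a_j)}{a_{j+1}\sigma(a_{j+1})}\ge\frac{a_j}{a_{j+1}^2}.$$
Thus $\sum_{j\ge1}1/a_j<\infty$.

This is Müntz's condition. It yields $L>0$ and $0\ne g\in C_c^\infty(0,L)$ such that
$$\int e^{a_jt}g(t)\,dt=0\qquad(j\ge1).\tag{13}$$
Here is the standard construction (compare [LK]). The product
$$\Phi(z)=\prod_{j\ge1}\Big(1-\frac z{a_j}\Big)\frac{\sinh(2z/a_j)}{2z/a_j}$$
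is entire of exponential type, with $\Phi(0)=1$ and $\Phi(a_j)=0$ for $j\ge1$. It is bounded on the imaginary axis, because
$$(1+x^2)\Big(\frac{\sin2x}{2x}\Big)^2\le(1+\sin^2x)\cos^2x\le1.$$
By the Paley–Wiener–Schwartz theorem, $\Phi(z)$ is the value on $e^{zt}$ of a compactly supported distribution. Mollifying and translating this distribution gives $g$.

**Step 3. The system.**

Let $H=L^2(0,L)\oplus\ell^2(\mathbb N_0)$. Let $P_0$ be the operator of the form
$$p(u,y)=\int_0^L|u_x|^2\,dx+\sum_j\rho_j^2|y_j|^2,$$
whose domain $V_0$ consists of the pairs in $H$ with $u\in H^1(0,L)$, $u(L)=0$ and $p(u,y)<\infty$. By (12),
$$V=\Big\{(u,y)\in V_0:u(0)=\sum_jc_jy_j\Big\}$$
is a closed subspace of $V_0$. It is dense in $H$, since $H^1$ functions with prescribed endpoint values are dense in $L^2$. It embeds compactly in $H$, since $\rho_j\to\infty$.

Let $P$ be the operator of $p|_V$, and put $Q(u,y)=(d_j^{1/2}y_j)_j$. Then $P$ has compact resolvent and $P_0\le P$. By (12) and Step 1,
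$$D\le\varphi(P_0)\le\varphi(P)\quad\text{on }V.$$
In particular $Q\in\mathcal L(H_{1/4},\ell^2)$, and (3) holds.

**Step 4. The solution.**

Put $e_j(t)=e^{-a_jt}\mathbf 1_{t>0}$ and
$$q_j=e_j*g',\qquad y_j=\frac{q_j-q_{j+1}}{c_j}=c_j\,e_j*e_{j+1}*g'.$$
We have $q_0=g$. By (13), every $q_j$ is supported in $[0,L]$, and hence so is every $y_j$. Since $\|q_j\|_\infty\le\|g'\|_\infty/a_j\to0$, telescoping gives $\sum_jc_jy_j=g$. Also,
$$y_j''+d_jy_j'+\rho_j^2y_j=(\partial_t+a_j)(\partial_t+a_{j+1})y_j=c_jg'.$$
For $j\ge1$ and every $k$, we have $\|y_j^{(k)}\|_\infty\le\|g^{(k+1)}\|_\infty\,c_j/\rho_j^2$. Together with (12), these facts show that
$$U(t)=\big(g(\cdot+t),\,y(t)\big)\in C^\infty([0,\infty);V).$$

Test $U''+DU'+PU$ against $(\phi,\eta)\in V$. The string contributes
$$\int_0^L\big(g''(x+t)\overline{\phi(x)}+g'(x+t)\overline{\phi'(x)}\big)\,dx=-g'(t)\overline{\phi(0)}.$$
The oscillators contribute $g'(t)\sum_jc_j\overline{\eta_j}=g'(t)\overline{\phi(0)}$. The two terms cancel, so $U$ is a classical solution of (1) with $\alpha=1$. Finally, $U(0)=(g,0)\ne0$, while $U(t)=0$ for $t\ge L$. ∎

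## 6. Consequences for wave equations

**Boundary and Kelvin–Voigt damping.** Let $P$ be the Neumann Laplacian on a bounded Lipschitz domain $\Omega$, and let
$$\|Qu\|^2=\int_\Omega W_0|u|^2+\int_\Omega W_1|\nabla u|^2+\int_{\partial\Omega}W_2|u|^2,$$
with arbitrary bounded measurable $W_i\ge0$. By Theorem 1, backward uniqueness holds for all but countably many $\alpha$.

**Critical integrability.** Let $P=-\Delta$ on a closed manifold of dimension $d\ge1$, or on a bounded domain in $\mathbb R^d$ with Dirichlet conditions. If $Q=W^{1/2}$ with $0\le W\in L^d$, then $\mathcal E=\emptyset$. Indeed, the Sobolev embedding $W^{1,1}\subset L^{d/(d-1)}$, applied to $|u|^2$, gives
$$\int W|u|^2\le C\|W\mathbf 1_{W>n}\|_{L^d}\big(\|u\|\|\nabla u\|+\|u\|^2\big)+n\|u\|^2.$$
So assertion 2 of Theorem 2 applies with arbitrarily small $c$.

Weak $L^d$ is not enough. For $W=1/|x|$ on the unit ball, with $d\ge2$, we have $\min\mathcal E=d-1$. The lower bound follows from Theorem 2 and
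$$(d-1)\int\frac{|u|^2}{|x|}=\int|u|^2\operatorname{div}\frac x{|x|}\le2\|u\|\|\nabla u\|.$$
For $\alpha=d-1$, the function $g(|x|+t)$ with $0\ne g\in C_c^\infty(0,1)$ is a disappearing solution.

**Equality in (2).** For the damping $2/x$ on $(0,1)$, the number $N(r,\alpha)$ is at most the corresponding number on the half-line. There, $-\partial_x^2-2\alpha r/x+r^2$ has the hydrogen eigenvalues $r^2(1-\alpha^2/n^2)$, $n\ge1$, below its essential spectrum $[r^2,\infty)$. Hence $N(r,\alpha)\le\#\{n\ge1:n<\alpha\}$. Combined with [FHS], this gives $\mathcal E=\{1,2,3,\dots\}$ and equality in (2) for every $\alpha$.

## 7. Proof of Theorem 4

**(a)** The operator $P+1-i\lambda D:V\to V^*$ is invertible by Lax–Milgram, and $P_\lambda$ is a compact perturbation of it. So $P_\lambda$ is invertible as soon as it is injective.

If $P_{\pm\lambda}u=\lambda f$ with $f\in H$, pairing with $u$ and taking imaginary parts gives
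$$\|Qu\|^2\le\|f\|\|u\|.\tag{14}$$
Assume (5), and let $P_\lambda u=\lambda f$. Applying (5) with $y=iQu$ gives
$$\|u\|\le a\|f\|+2b(\|f\|\|u\|)^{1/2}\le(a+2b^2)\|f\|+\tfrac12\|u\|.$$
Thus $K\le2a+4b^2$.

Conversely, let $K<\infty$. Since $P_\lambda^*=P_{-\lambda}$, (14) gives $\|\lambda QP_{-\lambda}^{-1}\|_{H\to Y}\le K^{1/2}$. Taking adjoints, $\|\lambda P_\lambda^{-1}Q^*\|_{Y\to H}\le K^{1/2}$. The equation in (5) can be written as
$$P_\lambda u=\lambda f+\lambda Q^*(y-iQu),$$
and (5) follows with $a=K$ and $b=K^{1/2}$.

*Deduction of [KW, Theorem 2(1)].* The hypothesis there is that $Q\in\mathcal L(H_\gamma,Y)$ and
$$\|u\|_{-\mu}\le MR+m\|Qu\|+C\|u\|_{-\mu-\eta},\qquad R=\lambda^{-1}\|(P-\lambda^2)u\|_{-\gamma},$$
for $u\in H_{1-\gamma}$. Here $\mu\ge0$, $\eta>0$, and $M,m$ are bounded below by a positive constant. The part of $u$ with $A$-spectrum outside $[\lambda/2,2\lambda]$ has norm at most $CR$. Hence
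$$\|u\|\le C\lambda^{2\mu}\|u\|_{-\mu}+CR,\qquad \|u\|_{-\mu-\eta}\le C\lambda^{-2\eta}\|u\|_{-\mu}+CR.$$
A solution of the equation in (5) lies in $H_{1-\gamma}$ and has $R\le C(\|f\|+\|y\|)$. For large $\lambda$, (5) therefore holds with $a,b\le C\lambda^{2\mu}(M+m)$. Part (a) gives their bound $K\le C\lambda^{4\mu}(M^2+m^2)$.

**(b)** Let $u,f,y$ satisfy the equation in (5), and put
$$w=\lambda(P-\lambda^2-i\lambda\delta)^{-1}Q^*y.$$
Then $\|Qw\|\le G_\delta\|y\|$. Pairing the equation for $w$ with $w$ and taking imaginary parts gives
$$\delta\|w\|^2\le\|y\|\|Qw\|\le G_\delta\|y\|^2.$$
Moreover $(P-\lambda^2)(u-w)=\lambda(f-i\delta w)\in H$, so (6) applies to $u-w$. We obtain
$$\|u\|\le M\|f\|+(1+M\delta)\|w\|+m\big(\|Qu\|+G_\delta\|y\|\big).$$
Thus (5) holds with $a=M$ and $b=2M(\delta G_\delta)^{1/2}+m(1+G_\delta)$. Now apply (a).

**(c)** The geometric control condition gives (6) with $M,m=O(1)$ for large $\lambda$; see [BLR] and [KW, §2.3]. Sogge's estimate [S] states that
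$$\|\mathbf 1_{[k,k+1)}(A)\|^2_{L^2\to L^q}\le C(1+k)^{(d-1)/(d+1)},\qquad q=\frac{2(d+1)}{d-1}.$$
For $s\ge1$ let $\Pi_s=\mathbf 1_{[\lambda-s,\lambda+s]}(A)$. By the Cauchy–Schwarz inequality,
$$\|\Pi_s\|_{L^2\to L^q}^2\le Cs(\lambda+s)^{(d-1)/(d+1)}.$$
Interpolating with the $L^2$ bound and using Hölder's inequality gives
$$\|Q\Pi_s\|^2\le\|W\|_{L^p}\|\Pi_s\|^2_{L^2\to L^{2p/(p-1)}}\le Cs^\theta(\lambda+s)^\kappa,\qquad\theta=\frac{d+1}{2p},\quad\kappa=\frac{d-1}{2p}.$$
Note that $\theta+\kappa=d/p<1$.

Let $1\le\delta\le\lambda$ and $s_j=2^j\delta$. Split the spectrum of $A$ into the pieces $|\rho-\lambda|\le s_0$ and $s_{j-1}<|\rho-\lambda|\le s_j$ for $j\ge1$. On the $j$-th piece, $\lambda|\rho^2-\lambda^2-i\lambda\delta|^{-1}\le2/s_j$. Therefore
$$G_\delta\le C\sum_{j\ge0}s_j^{\theta-1}(\lambda+s_j)^\kappa\le C\delta^{\theta-1}\lambda^\kappa.$$
Choose $\delta=\lambda^{\kappa/(1-\theta)}\le\lambda$. Then $G_\delta\le C$, and (b) gives
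$$K(\lambda)\le C\lambda^{(d-1)/(2p-d-1)}$$
for large $\lambda$. By unique continuation, $Q$ annihilates no eigenfunction of $P$. The Borichev–Tomilov theorem [BT], in the form given in [KW, §3.3], then converts a bound $K=O(\lambda^\beta)$ into the decay rate $t^{-1/\beta}$. This proves (c). ∎
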